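\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Quest}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_l}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\cA}{\mathcal{A}^q}
\newcommand{\cL}{\mathcal{L}^{-}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hf}{\frac{1}{2}}
\newcommand{\qBase}{\Z[q^{\pm\Hf}]}
\newcommand{\dimv}{\underline{\dim}\,}
\DeclareMathOperator{\Hom}{Hom}
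\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Bases of acyclic quantum cluster algebras]{Bases of Acyclic Quantum Cluster Algebras via a Double Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qin constructed the generic, dual PBW and dual canonical bases of an acyclic quantum cluster algebra with arbitrary coefficients. We give a short proof of his theorem. By counting one incidence variety in two ways, we expand the quantum character of any representation in products of two cluster monomials. This yields the three bases for all coefficients at once.

The Cauchy--Schwarz inequality over finite fields then shows that the dual canonical basis contains the quantum cluster monomials. Perverse sheaves enter only at the end, to recover the geometric formula for this basis and the positivity of its structure constants.
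\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Fomin and Zelevinsky \cite{FZ} introduced cluster algebras in the hope that the cluster monomials would be part of a canonical basis. For the quantum cluster algebras \cite{BZ05} of acyclic quivers, with any coefficients, this was confirmed by Qin \cite{Qin14}, building on his work with Kimura \cite{KQ}. He constructed a generic basis, a dual PBW basis and a dual canonical basis. The first and the last contain all quantum cluster monomials, and the last has positive structure constants.

These bases consist of concrete Laurent polynomials attached to the quiver. The proof, however, passes through a much larger theory, and Qin remarks that he saw no other route to the generic basis. This suggests two questions.

\begin{Quest}
Can the three bases be obtained directly from the representations of the quiver, uniformly in the coefficients?
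\end{Quest}

\begin{Quest}
Is there an elementary reason why the quantum cluster monomials lie in the dual canonical basis?
\end{Quest}

\subsection{Previous context, strategies, and results}

\subsubsection*{Previous context}
The proof in \cite{Qin14} develops graded quiver varieties, their transversal slices and their $qt$-characters. It takes from \cite{KQ} a Fourier transform of perverse sheaves, which extends Nakajima's work on bipartite quivers \cite{Nak}. For the structure constants, it also uses Kimura's factorization theorem for dual canonical bases of quantum groups \cite{Kim}. A correction technique carries the results from one special coefficient pattern to the others.

Several parts of the theorem now have other proofs. Direct constructions of a dual PBW basis are given in \cite{HCDX,FuZh}. For bipartite quivers, Li \cite{Li} gives a self-contained account of the geometry, based on an algebraic transversal slice theorem. Berenstein and Zelevinsky \cite{BZ14} construct a triangular basis algebraically and show that it contains the monomials of acyclic seeds. That canonical bases contain all cluster monomials is known far beyond the acyclic case, through monoidal categorification \cite{Qin17,KKKO} and through tropical methods \cite{Qin20}. Most recently, Fei and Liu \cite{FL} constructed the common triangular basis for every seed with a reddening sequence. They use sign coherence and a lattice which they prove to be invariant under mutation. Their main results do not concern the generic basis or positivity.

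\subsubsection*{A double count}
Let $I^a$, $I^b$ be injective representations, and let $P^b$ be the projective representation corresponding to $I^b$. A map $f\colon I^a\to I^b$ is the same as a linear form on $\Hom(P^b,I^a)$. Consider the pairs $(U,\xi)$ with $\xi\colon P^b\to I^a$ and $\im\xi\subset U\subset I^a$. We count those with $\xi(f)=0$ and subtract those with $\xi(f)=1$. If $U$ is fixed first, only the subrepresentations of $\ker f$ survive. If $\xi$ is fixed first, we count subrepresentations of the cokernel of $\xi$, which is again injective. The resulting identity (Proposition \ref{prop:expansion}) shows at once that the generic characters belong to the cluster algebra and are unitriangular with respect to the dual PBW elements.

\subsubsection*{A mean square estimate}
Over a finite field, the coefficients in this identity are exponential sums, viewed as functions of $f$. Apart from the leading one, they have mean zero and bounded mean square. A rigid $f$ has an orbit which fills almost the whole space, so these coefficients are small at $f$. This is exactly the degree condition which defines the dual canonical basis. No two seeds have to be compared.

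\subsubsection*{Main results}
Let $Q$ be an acyclic quiver with $n$ vertices, and let $\cA\subset\cT$ be the quantum cluster algebra of a compatible pair as in Section \ref{sec:qca}. To each degree $g\in\Z^m$ we attach a \emph{dual PBW element} $M(g)$, a \emph{generic element} $G(g)$ and a \emph{dual canonical element} $L(g)$. Remark \ref{rem:comparison} identifies them with the elements of \cite{Qin14}. We prove the results of \cite[Section 8]{Qin14} in the following form.

\begin{Thm}\label{thm:main}
\begin{enumerate}
\item Each of $\{M(g)\}$, $\{G(g)\}$, $\{L(g)\}$ is a $\qBase$-basis of $\cA$. Keeping one degree $g$ in each fibre of the projection $\Z^m\to\Z^n$ gives a basis over the coefficient ring.
\item A quantum cluster monomial of degree $g$ equals both $G(g)$ and $L(g)$.
\item The structure constants of $\{L(g)\}$ lie in $\N[q^{\pm\Hf}]$.
\item After the normalization in \eqref{eq:constants}, the structure constants of the three bases are independent of the coefficients and of the quantization.
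\end{enumerate}
\end{Thm}

From cluster theory, the proof takes only the formula for the quantum cluster monomials (Theorem \ref{thm:CC}). This earlier result is also the starting point of \cite{KQ,Qin14}. Parts (1), (2) and (4) are proved without sheaves. For part (3) and for the geometric formula for $L(g)$, we use the decomposition theorem and a standard consequence of it.

Several ideas are borrowed. The dual vector spaces and incidence varieties of Section \ref{sec:expansion} come from \cite{Nak,KQ}, and our double count is a numerical counterpart of the Fourier transform used there. Replacing an exponential sum by a difference of two fibres is a familiar device in motivic Donaldson--Thomas theory \cite{BBS}. The mean square estimate is suggested by the almost orthonormality of canonical bases \cite[Chapter 14]{Lus}. The products $M(g,w)$ below also underlie the lattice of \cite{FL}. The positivity argument follows Lusztig \cite[Chapter 9]{Lus} and Varagnolo--Vasserot \cite{VV}.

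\subsection{Plan of the paper}

Section \ref{sec:prelim} fixes the notation and counts subrepresentations of injectives. Section \ref{sec:expansion} contains the double count. Parts (1), (2) and (4) of Theorem \ref{thm:main} are proved in Section \ref{sec:bases}, and part (3) in Section \ref{sec:positivity}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum cluster algebras}\label{sec:qca}

Let $Q$ be an acyclic quiver with vertices $1,\dots,n$. The $(i,j)$ entry of its matrix $B$ is the number of arrows $i\to j$ minus the number of arrows $j\to i$. Fix an $m\times n$ integer matrix $\tB$ with upper block $B$, and a skew-symmetric $m\times m$ integer matrix $\Lambda$, such that
\[
\Lambda(-\tB)=\begin{bmatrix}\delta\,\mathbf 1_n\\0\end{bmatrix}\qquad\text{for some }\delta\in\Z_{>0}.
\]
These are the hypotheses of \cite{Qin14}. They imply that $\tB$ is injective. We put $t=q^{\delta/2}$ and write $\pr\colon\Z^m\to\Z^n$ for the projection to the first $n$ coordinates.

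The quantum torus $\cT$ has the $\qBase$-basis $x^g$, $g\in\Z^m$, and the product $x^g*x^h=q^{\Hf\Lambda(g,h)}x^{g+h}$. Compatibility gives, for $u,v\in\Z^n$,
\begin{equation}\label{eq:torus}
x^{g+\tB u}*x^{h+\tB v}=q^{\Hf\Lambda(g,h)}\;t^{\,u\cdot\pr h-v\cdot\pr g+u^TBv}\;x^{g+h+\tB(u+v)}.
\end{equation}
The bar involution fixes each $x^g$, inverts $q^{\Hf}$ and reverses products. The coefficient ring is the span of the $x^h$ with $\pr h=0$. The quantum cluster algebra $\cA\subset\cT$ is generated by this ring and the quantum cluster variables \cite{BZ05}. Quantum cluster monomials are normalized to be bar-invariant.

An element $x^g+\sum_{0\ne v\in\N^n}c_vx^{g+\tB v}$ of $\cT$ is called \emph{pointed} of degree $g$. Take a finite linear combination of pointed elements with distinct degrees. Call an occurring degree $g$ \emph{maximal} if $g\notin h+\tB\N^n$ for every other occurring degree $h$. Then the coefficient of $x^g$ in the combination is the coefficient of the element of degree $g$. In particular, pointed elements with distinct degrees are linearly independent.

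For a complex variety $Z$, let $p_t(Z)\in\Z[t]$ be its virtual Poincar\'e polynomial. It is additive for partitions into locally closed subsets and multiplicative for Zariski locally trivial fibrations. We have $p_t(\C)=t^2$, and $p_t(Z)=\sum_j(-t)^j\dim H^j(Z)$ if $Z$ is smooth and projective.

\subsection{Injective representations}

By a representation we mean a finite-dimensional representation of $Q^{op}$ over a field $k$. Let $S_i$, $P_i$, $I_i$ be the simple, projective and injective representations at the vertex $i$. For $a,b\in\N^n$, put $I^a=\bigoplus I_i^{a_i}$ and $P^b=\bigoplus P_i^{b_i}$. There is a natural duality
\begin{equation}\label{eq:duality}
\Hom(N,I^b)\cong\Hom(P^b,N)^*,
\end{equation}
and both spaces have dimension $b\cdot\dimv N$.

Let $\langle\ ,\ \rangle$ be the Euler form. For $v\in\Z^n$, define $v',v''\in\Z^n$ by
\[
v'_i=\langle e_i,v\rangle,\qquad v''_i=\langle v,e_i\rangle .
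\]
Then $Bv=v'-v''$, $(\dimv I^a)'=a$ and $(\dimv P^b)''=b$. Since the category is hereditary, quotients of injectives are injective and subobjects of projectives are projective. Thus, if $\xi\colon P^b\to I^a$ has an image of dimension vector $u$, then $\ker\xi\cong P^{b-u''}$. Likewise, $I^a/U\cong I^{a-v'}$ for every subrepresentation $U$ of dimension vector $v$.

Write $\Gr_vN$ for the variety of subrepresentations of $N$ with dimension vector $v$. The following fact is well known, see for example \cite{Rei}.

\begin{Lem}\label{lem:tower}
Consider a family of representations over a variety $S$, all isomorphic to $I^a$. Its relative Grassmannian $\Gr_v$ is either empty or an iterated Grassmann bundle over $S$ of relative dimension $a\cdot v-\langle v,v\rangle$. The Grassmannians in the tower depend only on $a$ and $v$.
\end{Lem}

\begin{proof}
For $J\cong I^a$, consider the map $J_i\to\bigoplus_{i\to j}J_j$, where the sum is over the arrows of $Q^{op}$ leaving $i$. Its kernel $\Hom(S_i,J)$ has dimension $a_i$, and its cokernel $\Ext^1(S_i,J)$ vanishes. Choose the subspaces $U_i\subset J_i$ one at a time, starting from the sinks. At each step, $U_i$ is an arbitrary $v_i$-dimensional subspace of the preimage of $\bigoplus_{i\to j}U_j$. This preimage has dimension $a_i+\sum_{i\to j}v_j$.
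\end{proof}

Put $\gamma_v(a)=p_t(\Gr_vI^a)$, with $\gamma_v(a)=0$ if $v\notin\N^n$. By the lemma, its value at $t=|k|^{1/2}$ is the number of points of $\Gr_vI^a$ over a finite field $k$.

Suppose that $a=a^1+a^2$. The subrepresentations $U$ of $I^a=I^{a^1}\oplus I^{a^2}$ correspond bijectively to the triples
\begin{equation}\label{eq:triples}
U^1\subset I^{a^1},\qquad U^2\subset I^{a^2},\qquad\phi\in\Hom(U^2,I^{a^1}/U^1),
\end{equation}
by the rule $U=\{(y,z)\mid z\in U^2,\ y+U^1=\phi(z)\}$. If $v^j=\dimv U^j$, then $\phi$ ranges over a space of dimension $a^1\cdot v^2-\langle v^2,v^1\rangle$, because $I^{a^1}/U^1$ is injective.

\begin{Lem}
We have
\begin{align}
\gamma_v(a^1+a^2)&=\sum_{v^1+v^2=v}t^{2(a^1\cdot v^2-\langle v^2,v^1\rangle)}\gamma_{v^1}(a^1)\,\gamma_{v^2}(a^2),\label{eq:vandermonde}\\
\gamma_v(a)&=t^{2v_i}\gamma_v(a-e_i)+\gamma_{v-e_i}(a-(e_i)')\qquad\text{if }a_i>0.\label{eq:pascal}
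\end{align}
\end{Lem}

\begin{proof}
Counting the triples \eqref{eq:triples} over finite fields gives \eqref{eq:vandermonde}. For \eqref{eq:pascal}, take $a^1=e_i$. The first term counts the $U$ with $U^1=0$. The other $U$ are those which contain the socle $S_i$ of the summand $I_i$. They correspond to the subrepresentations of $I^a/S_i\cong I^{a-(e_i)'}$.
\end{proof}

\subsection{Quantum cluster monomials}

A \emph{rigid pair} $(R,c)$ consists of a complex representation $R$ and a vector $c\in\N^n$ such that $\Ext^1(R,R)=0$ and $\Hom(R,I^c)=0$. We put $r=\dimv R$.

\begin{Thm}[{\cite[Section 3.2]{Qin12}, \cite{Tran}}]\label{thm:CC}
\begin{enumerate}
\item The quantum cluster monomials correspond bijectively to the isomorphism classes of rigid pairs. The monomial of $(R,c)$ is
\[
\sum_vt^{-\langle v,r-v\rangle}\,p_t(\Gr_vR)\,x^{g+\tB v},
\]
where the degree $g$ satisfies $\pr g=c-r'$.
\item For rigid $R$, the variety $\Gr_vR$ is polynomial count. That is, it has a model over a finitely generated ring $A\subset\C$ such that, for every map from $A$ to a finite field $k$, the number of $k$-points is the value of $p_t(\Gr_vR)$ at $t=|k|^{1/2}$.
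\end{enumerate}
\end{Thm}

In \cite{Qin12}, rigid pairs appear as rigid objects of the cluster category, and $\delta=1$. The passage to general $\delta$ is formal, and we recall it (compare \cite[Section 3]{Qin14}). By \cite[Theorems 5.3 and 6.1]{Tran}, a quantum cluster variable has the form $\sum_vc_vx^{g+\tB v}$, where $\pr g$ and the $c_v$ depend only on $B$, $\delta$ and the position of the variable in the exchange pattern. By \eqref{eq:torus}, the same holds for quantum cluster monomials. Hence we may assume that
\[
\tB=\begin{bmatrix}B\\ \mathbf 1_n\end{bmatrix},\qquad
\Lambda=\delta\begin{bmatrix}0&-\mathbf 1_n\\ \mathbf 1_n&-B\end{bmatrix}.
\]
This is the case $\delta=1$ with $t$ in place of $q^{\Hf}$.

\section{An expansion formula}\label{sec:expansion}

\subsection{An incidence variety}

For $w=(a,b)\in\N^n\times\N^n$, put $E_w=\Hom(I^a,I^b)$. By \eqref{eq:duality}, its dual is $E_w^*=\Hom(P^b,I^a)$. We write $\xi(f)$ for the pairing. For $u,v\in\N^n$, define
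\begin{gather*}
\cM(v,w)=\{(U,\xi)\in\Gr_vI^a\times E_w^*\mid\im\xi\subset U\},\qquad
O_u=\{\xi\in E_w^*\mid\dimv\im\xi=u\},\\
d_w(v)=(a+b)\cdot v-\langle v,v\rangle,\qquad w_u=(a-u',\,b-u'').
\end{gather*}
Let $\pi_v\colon\cM(v,w)\to E_w^*$ be the projection. It is a projective morphism.

\begin{Lem}\label{lem:incidence}
\begin{enumerate}
\item If $\cM(v,w)$ is nonempty, it is smooth and irreducible of dimension $d_w(v)$.
\item If $O_u$ is nonempty, then $w_u\geq0$, and $O_u$ is isomorphic to an open subset of $\cM(u,w)$. Over $O_u$, the map $\pi_v$ is an iterated Grassmann bundle with (possibly empty) fibre $\Gr_{v-u}I^{a-u'}$.
\end{enumerate}
\end{Lem}

\begin{proof}
The variety $\cM(v,w)$ is a vector bundle over $\Gr_vI^a$ with fibres $\Hom(P^b,U)$ of dimension $b\cdot v$. This gives (1). For $\xi\in O_u$, the kernel is $P^{b-u''}$ and the cokernel is $I^{a-u'}$. The map $\xi\mapsto(\im\xi,\xi)$ identifies $O_u$ with the open subset of $\cM(u,w)$ where $\xi$ maps onto $U$. For the last assertion, apply Lemma \ref{lem:tower} to the family of cokernels over $O_u$.
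\end{proof}

\subsection{Dual PBW elements}

Call $(g,w)$ \emph{admissible} if $g\in\Z^m$ and $w=(a,b)\geq0$ satisfy $\pr g=b-a$. For each $g$ there is a unique admissible $w=w(g)$ such that $a$ and $b$ have disjoint supports. Let $\ell(g)$ be the total dimension of $I^a$ for this choice. Then $\ell(g)\leq\dim I^a$ for every admissible $(g,w)$.

\begin{Def}
For admissible $(g,w)$, put
\[
M(g,w)=\sum_vt^{-d_w(v)}\gamma_v(a)\,x^{g+\tB v}.
\]
It is pointed of degree $g$. The \emph{dual PBW elements} are $M(g)=M(g,w(g))$.
\end{Def}

If $w_u\geq0$, then $(g+\tB u,w_u)$ is admissible, because $Bu=u'-u''$. Moreover $\dimv I^{a-u'}=\dimv I^a-u$, so there are only finitely many such $u$. Expanding the Euler form gives $d_w(v)=d_w(u)+d_{w_u}(v-u)$. Hence
\begin{equation}\label{eq:shift}
\sum_vt^{-d_w(v)}\gamma_{v-u}(a-u')\,x^{g+\tB v}=t^{-d_w(u)}M(g+\tB u,w_u).
\end{equation}

\begin{Lem}\label{lem:reduction}
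The difference $M(g,w)-M(g)$ is a finite linear combination, with coefficients in $t^{-1}\Z[t^{-1}]$, of the $M(h)$ such that $h\in g+\tB\N^n$ and $\ell(h)<\dim I^a$.
\end{Lem}

\begin{proof}
If $w\ne w(g)$, choose $i$ with $a_i,b_i>0$. Then $w_{e_i}\geq0$, and \eqref{eq:pascal} and \eqref{eq:shift} give
\[
M(g,w)=M\bigl(g,(a-e_i,b-e_i)\bigr)+t^{1-a_i-b_i}M(g+\tB e_i,w_{e_i}).
\]
The exponent of $t$ is negative, and both terms involve an injective of smaller dimension than $I^a$. The claim follows by induction on $\dim I^a$.
\end{proof}

Now let $(g^1,w^1)$ and $(g^2,w^2)$ be admissible, with sum $(g,w)$. For $v=v^1+v^2$, put
\[
\rho(v^1,v^2)=a^1\cdot v^2+b^2\cdot v^1-\langle v^2,v^1\rangle .
\]
Since $(v^1)^TBv^2=\langle v^1,v^2\rangle-\langle v^2,v^1\rangle$, formula \eqref{eq:torus} can be rewritten as
\begin{equation}\label{eq:twist}
x^{g^1+\tB v^1}*x^{g^2+\tB v^2}=q^{\Hf\Lambda(g^1,g^2)}\;t^{2\rho(v^1,v^2)+d_{w^1}(v^1)+d_{w^2}(v^2)-d_w(v)}\;x^{g+\tB v}.
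\end{equation}

\begin{Lem}\label{lem:product}
If $a^1=0$ or $b^2=0$, then $M(g^1,w^1)*M(g^2,w^2)=q^{\Hf\Lambda(g^1,g^2)}M(g,w)$.
\end{Lem}

\begin{proof}
In both cases $b^2\cdot v^1=0$ whenever $\gamma_{v^1}(a^1)\neq0$. So the claim follows from \eqref{eq:twist} and \eqref{eq:vandermonde}.
\end{proof}

\subsection{The double count}

Let $(g,w)$ be admissible and $k=\C$. For $f\in E_w$, define the \emph{quantum character}
\[
X(g,f)=\sum_vt^{-(a-b)\cdot v+\langle v,v\rangle}\,p_t(\Gr_v\ker f)\,x^{g+\tB v}
\]
and the polynomials
\[
\kappa_u(f)=p_t\{\xi\in O_u\mid\xi(f)=0\}-p_t\{\xi\in O_u\mid\xi(f)=1\}.
\]
Note that $\kappa_0(f)=1$. Over a finite field $k$, we define the integer $\kappa_u(f)$ by the same formula, with numbers of $k$-points in place of $p_t$.

\begin{Prop}\label{prop:expansion}
For all $f\in E_w$ and $v\in\N^n$, we have
\begin{equation}\label{eq:count}
t^{2b\cdot v}\,p_t(\Gr_v\ker f)=\sum_{u:\,w_u\geq0}\kappa_u(f)\,\gamma_{v-u}(a-u').
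\end{equation}
The same identity holds over a finite field $k$, with numbers of points in place of $p_t$ and with $t=|k|^{1/2}$. Consequently, over $\C$,
\begin{equation}\label{eq:expansion}
X(g,f)=\sum_{u:\,w_u\geq0}t^{-d_w(u)}\kappa_u(f)\,M(g+\tB u,w_u).
\end{equation}
\end{Prop}

\begin{proof}
For $\epsilon\in\{0,1\}$, let $\cM^\epsilon\subset\cM(v,w)$ be defined by $\xi(f)=\epsilon$. We compute $p_t(\cM^0)-p_t(\cM^1)$ in two ways.

First project to $\Gr_vI^a$. By the naturality of \eqref{eq:duality}, the linear form $\xi\mapsto\xi(f)$ vanishes on the fibre $\Hom(P^b,U)$ exactly when $f(U)=0$. Over $\Gr_v\ker f$, therefore, $\cM^0$ is a vector bundle of rank $b\cdot v$ and $\cM^1$ is empty. Over the complement, both are Zariski locally trivial bundles of affine spaces of dimension $b\cdot v-1$, so their contributions cancel. This gives the left side of \eqref{eq:count}.

Next project to $E_w^*=\bigsqcup_uO_u$. Lemma \ref{lem:incidence}(2) gives the right side. Both computations apply equally to numbers of points.

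Finally, multiply \eqref{eq:count} by $t^{-d_w(v)}x^{g+\tB v}$, sum over $v$ and use \eqref{eq:shift}. This gives \eqref{eq:expansion}.
\end{proof}

\begin{Eg}
Let $Q$ be $1\to2$ and $w=(e_1,e_2)$. Then $E_w^*=\C$, and its strata are $O_0$ and $O_u=\C^\times$, where $u=e_1+e_2$. We have $M(g)=x^g+x^{g+\tB e_1}+t^{-1}x^{g+\tB u}$. For $f\ne0$ we get $\ker f=S_1$ and $\kappa_u(f)=-1$. Thus \eqref{eq:expansion} reads $x^g+x^{g+\tB e_1}=M(g)-t^{-1}M(g+\tB u)$.
\end{Eg}

\section{Bases of acyclic quantum cluster algebras}\label{sec:bases}

\subsection{Generic basis and dual PBW basis}

Let $k=\C$ and $w=w(g)$. The variety
\[
\{(U,f)\in\Gr_vI^a\times E_w\mid f(U)=0\}
\]
is a vector bundle of rank $\dim E_w-b\cdot v$ over $\Gr_vI^a$, since every map $U\to I^b$ extends to $I^a$. By generic smoothness, its projection to $E_w$ is smooth and projective over a dense open subset. For $f$ in this subset, $\Gr_v\ker f$ is empty or smooth of pure dimension $(a-b)\cdot v-\langle v,v\rangle$, and its Betti numbers do not depend on $f$.

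\begin{Def}
The \emph{generic element} $G(g)$ is $X(g,f)$ for generic $f\in E_{w(g)}$.
\end{Def}

It is pointed of degree $g$, and it is bar-invariant by Poincar\'e duality.

Over any field, call $f\in E_w$ \emph{rigid} if the following linear map is onto:
\[
\theta_f\colon\End I^a\oplus\End I^b\to E_w,\qquad(\alpha,\beta)\mapsto\beta f-f\alpha .
\]
Over $\C$, this means that the orbit of $f$ under $\Aut I^a\times\Aut I^b$ is open.

\begin{Lem}\label{lem:rigid}
A quantum cluster monomial of degree $g$ equals $X(g,f)$ for a rigid $f\in E_{w(g)}$ with rigid kernel. In particular, it equals $G(g)$.
\end{Lem}

\begin{proof}
Let $(R,c)$ be its rigid pair, and let $0\to R\to I^a\to I^{b-c}\to0$ be a minimal injective resolution. Let $f$ be the composite $I^a\to I^{b-c}\subset I^b$. Then $b-a=c-r'=\pr g$. We have $c\cdot v=0$ for $0\leq v\leq r$, so the formula of Theorem \ref{thm:CC} is $X(g,f)$.

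Restriction to $R$ identifies $E_w/(\End I^b)f$ with $\Hom(R,I^b)$. Hence the cokernel of $\theta_f$ is the cokernel of $\Hom(R,I^a)\to\Hom(R,I^b)$. This is $\Ext^1(R,R)\oplus\Hom(R,I^c)=0$, so the orbit of $f$ is dense. By minimality, $f$ kills the socle of $I^a$. The same is then true for every element of $E_w$, which forces $w=w(g)$.
\end{proof}

Write $h\prec g$ if $h\in g+\tB\N^n$ and $\ell(h)<\ell(g)$. This is a partial order without infinite descending chains. Apply Lemma \ref{lem:reduction} to the terms with $u\neq0$ in \eqref{eq:expansion}. As $\dim I^{a-u'}<\dim I^a=\ell(g)$, we obtain
\begin{equation}\label{eq:triangular}
G(g)\in M(g)+\sum_{h\prec g}\Z[t^{\pm1}]\,M(h).
\end{equation}

\begin{Thm}\label{thm:generic}
The families $\{G(g)\}$ and $\{M(g)\}$ are $\qBase$-bases of $\cA$.
\end{Thm}

\begin{proof}
Both families are linearly independent, being pointed with distinct degrees. By \eqref{eq:triangular} they have the same span $\cS$. It is stable under the bar involution, because the $G(g)$ are bar-invariant. It contains all $M(g,w)$ by Lemma \ref{lem:reduction}.

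Consider the elements $M(g,(0,b))=x^g$, which we call of the first kind, and $M(g,(a,0))=G(g)$, which we call of the second kind. All of them are bar-invariant and lie in $\cA$. Indeed, up to an invertible element of the coefficient ring, they are the quantum cluster monomials of the rigid pairs $(0,b)$ and $(I^a,0)$. By Lemma \ref{lem:product}, every $M(g,w)$ is a power of $q^{\Hf}$ times a product of one element of each kind. Hence $\cS\subset\cA$.

The same lemma shows that $\cS$ is stable under left multiplication by the first kind and under right multiplication by the second kind. The bar involution reverses products, so $\cS$ is stable under multiplication by both kinds on both sides. Therefore $\cS$ is a subalgebra. It contains the coefficient ring, and it contains all quantum cluster variables by Lemma \ref{lem:rigid}. Thus $\cS=\cA$.
\end{proof}

\subsection{Dual canonical basis}

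Put $\cL=\bigoplus_ht^{-1}\Z[t^{-1}]\,M(h)$. By Lemma \ref{lem:reduction}, every admissible $(g,w)$ satisfies
\begin{equation}\label{eq:congruence}
M(g,w)\in M(g)+\cL .
\end{equation}
The next result is the usual Kazhdan--Lusztig construction, as in \cite[Theorem 1.1]{BZ14}.

\begin{Thm}\label{thm:canonical}
For each $g$, the set $M(g)+\cL$ contains a unique bar-invariant element $L(g)$. The $L(g)$ are pointed and form a $\qBase$-basis of $\cA$, the \emph{dual canonical basis}.
\end{Thm}

\begin{proof}
Expand a nonzero $z\in\cL$ in the $M(h)$, and take a maximal degree $h$. The coefficient of $x^h$ in $z$ is a nonzero element of $t^{-1}\Z[t^{-1}]$, so $z$ is not bar-invariant. This proves uniqueness.

We construct $L(g)\in M(g)+\sum_{h\prec g}t^{-1}\Z[t^{-1}]M(h)$ by induction on $\ell(g)$. By \eqref{eq:triangular} and the induction hypothesis, there is a finite expansion $G(g)=M(g)+\sum_{h\prec g}c_hL(h)$ with $c_h\in\Z[t^{\pm1}]$. Choose bar-invariant $c_h^0$ with $c_h-c_h^0\in t^{-1}\Z[t^{-1}]$, and put $L(g)=G(g)-\sum c_h^0L(h)$. The remaining assertions follow from unitriangularity.
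\end{proof}

\subsection{The mean square estimate}

\begin{Lem}\label{lem:estimate}
Fix $w$ and $u\neq0$. If $f_0\in E_w$ is rigid over a finite field $k$, then
\[
|k|^{-d_w(u)/2}\,\kappa_u(f_0)=O(|k|^{-1/2})\qquad\text{as }|k|\to\infty,
\]
with a constant which depends only on $Q$, $w$ and $u$.
\end{Lem}

\begin{proof}
All sets in this proof are sets of $k$-points. Let $\psi$ be a nontrivial additive character of $k$. Since $O_u$ is stable under scaling, $\xi(f)$ takes all nonzero values equally often on $O_u$. Hence $\kappa_u(f)=\sum_{\xi\in O_u}\psi(\xi(f))$. As $0\notin O_u$, the orthogonality of characters gives
\[
\sum_{f\in E_w}\kappa_u(f)=0,\qquad\sum_{f\in E_w}\kappa_u(f)^2=|E_w|\,|O_u| .
\]
Moreover, $|O_u|\leq|\cM(u,w)|=O(|k|^{d_w(u)})$.

Let $\Omega$ be the orbit of $f_0$ under $\Aut I^a\times\Aut I^b$. The stabilizer of $f_0$ lies in $\ker\theta_{f_0}$, which has $|\End I^a|\,|\End I^b|/|E_w|$ elements. An endomorphism of $I^a$ is invertible when it is so on the socle, and this holds for a proportion $1-O(|k|^{-1})$ of them. The same is true for $I^b$. It follows that $|\Omega|=(1-\varepsilon)|E_w|$ with $\varepsilon=O(|k|^{-1})$.

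The function $\kappa_u$ is constant on $\Omega$, because the dual action on $E_w^*$ preserves $O_u$. By the Cauchy--Schwarz inequality,
\[
|\Omega|\,|\kappa_u(f_0)|=\Bigl|\sum_{f\notin\Omega}\kappa_u(f)\Bigr|\leq\bigl(\varepsilon|E_w|\bigr)^{1/2}\bigl(|E_w|\,|O_u|\bigr)^{1/2}.
\]
Hence $|\kappa_u(f_0)|\leq\varepsilon^{1/2}(1-\varepsilon)^{-1}|O_u|^{1/2}$, and the claim follows.
\end{proof}

\begin{Thm}\label{thm:monomials}
A quantum cluster monomial of degree $g$ equals $L(g)$.
\end{Thm}

\begin{proof}
Write it as $X(g,f)$, with $f$ as in Lemma \ref{lem:rigid}. Choose a finitely generated ring $A\subset\C$ over which $f$ is defined and in which a nonzero maximal minor of $\theta_f$ is invertible. After enlarging $A$, the finitely many schemes $\{U\in\Gr_vI^a\mid f(U)=0\}$ have the point counts given by Theorem \ref{thm:CC}(2). The ring $A$ maps to arbitrarily large finite fields $k$, and the resulting specializations $f_k$ are rigid.

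The equations \eqref{eq:count}, for $v$ with $w_v\geq0$, form a unitriangular linear system for the $\kappa_u$. Comparing it over $\C$ and over $k$, we see that $\kappa_u(f_k)$ is the value of $\kappa_u(f)$ at $t=|k|^{1/2}$. For $u\ne0$, Lemma \ref{lem:estimate} now shows that the Laurent polynomial $t^{-d_w(u)}\kappa_u(f)$ tends to zero along a sequence $t\to\infty$. So it lies in $t^{-1}\Z[t^{-1}]$.

By \eqref{eq:expansion} and \eqref{eq:congruence}, we have $X(g,f)\in M(g)+\cL$. Being bar-invariant, it equals $L(g)$.
\end{proof}

\subsection{Dependence on the coefficients}

Let $Z$ be one of $M$, $G$, $L$. The coefficient of $x^{g+\tB v}$ in $Z(g)$ is a Laurent polynomial in $t$ which depends only on $Q$, $\pr g$ and $v$. This is clear for $M$ and $G$, and it follows for $L$ from its recursive construction. By \eqref{eq:torus}, we get
\[
Z(g+h)=q^{-\Hf\Lambda(h,g)}x^h*Z(g)\qquad\text{if }\pr h=0 .
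\]
Thus any choice of one degree in each fibre of $\pr$ gives a basis over the coefficient ring.

Next expand a product of two basis elements. By considering maximal degrees, we see that the expansion has the form
\begin{equation}\label{eq:constants}
q^{-\Hf\Lambda(g^1,g^2)}Z(g^1)*Z(g^2)=\sum_{u\in\N^n}\beta_u(t)\,Z(g^1+g^2+\tB u).
\end{equation}
Comparing the coefficients of $x^{g^1+g^2+\tB v}$ determines the $\beta_u$ recursively. By \eqref{eq:torus}, they are Laurent polynomials in $t$ which depend only on $Z$, $Q$, $\pr g^1$ and $\pr g^2$. This completes the proof of parts (1), (2) and (4) of Theorem \ref{thm:main}.

\begin{Rem}
The classical case follows by specialization. Let $\tB$ be any matrix of full rank with upper block $B$. The formula $\Lambda(g,\tB v)=-v\cdot\pr g$ extends to a rational skew-symmetric form, and clearing denominators gives a compatible pair. At $q^{\Hf}=1$, the three families span the classical cluster algebra and are still pointed. So they are bases of it.
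\end{Rem}

\section{Positivity}\label{sec:positivity}

\subsection{The geometric formula}

In this section $k$ is $\C$ or $\Fp$, sheaves have coefficients in $\Ql$ with $l\neq p$, and Tate twists are ignored. A complex is \emph{semisimple} if it is a finite direct sum of shifts of simple perverse sheaves. For such a complex $K$ and a simple perverse sheaf $S$, put $[K:S]=\sum_jm_jt^j$, where $m_j$ is the multiplicity of $S[-j]$ in $K$. Also put $p_\xi(K)=\sum_jt^j\dim H^j(K_\xi)$.

Fix an admissible pair $(g,w)$. By Lemma \ref{lem:incidence}(1) and the decomposition theorem \cite{BBD}, the complex
\[
K_v=\pi_{v!}\Ql[d_w(v)]
\]
on $E_w^*$ is semisimple and self-dual. Each nonempty $O_u$ is smooth and irreducible of dimension $d_w(u)$. Let $IC_u$ be the intersection complex of its closure. Thus $IC_0$ is the skyscraper sheaf at the origin.

\begin{Prop}\label{prop:geometric}
Each $K_v$ is a direct sum of shifts of the $IC_u$. If $O_u\neq\emptyset$, then
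\[
L(g+\tB u)=\sum_v[K_v:IC_u]\,x^{g+\tB v}.
\]
\end{Prop}

\begin{proof}
By Lemma \ref{lem:incidence}(2) and the Leray--Hirsch theorem, the cohomology sheaves of $K_v$ are constant on every $O_u$. The same then holds for each direct summand. So a simple summand has some $\overline{O_u}$ as its support and has a trivial local system. This proves the first assertion.

Denote the right side of the formula by $\widetilde L_u$. It is bar-invariant by self-duality. Let $\xi$ be a general point of $O_u$. Then $p_\xi(K_v)=t^{-d_w(v)}\gamma_{v-u}(a-u')$, and \eqref{eq:shift} gives
\[
M(g+\tB u,w_u)=t^{d_w(u)}\sum_vp_\xi(K_v)\,x^{g+\tB v}=\sum_st^{d_w(u)}p_\xi(IC_s)\,\widetilde L_s .
\]
The coefficient of $\widetilde L_u$ is $1$. For $s\neq u$, the coefficient vanishes unless $O_u\subset\overline{O_s}$. In that case it lies in $t^{-1}\Z[t^{-1}]$, by the support condition for $IC_s$. Inverting this unitriangular system and using \eqref{eq:congruence}, we get $\widetilde L_u\in M(g+\tB u)+\cL$. Now apply Theorem \ref{thm:canonical}.
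\end{proof}

\begin{Rem}\label{rem:comparison}
In \cite{Qin14}, the bases are defined from the graded quiver varieties with $w(-1)=a$, $w(0)=b$ and $v$ concentrated in degree $-\Hf$. The data defining a point are then a representation $V$ with maps $P^b\to V\to I^a$. The moment map vanishes for degree reasons, and stability says that the second map is injective. The affine quotient records the composite. So that variety is $\cM(v,w)$, and its projective morphism is $\pi_v$, as observed in \cite{KQ}.

The formulas for $M^{\mathcal A}(w)$, $\mathbb L^{\mathcal A}(w)$ and $L^{\mathcal A}(w)$ in \cite{Qin14} are therefore our formulas for $M(g)$, $G(g)$ and, by Proposition \ref{prop:geometric} with $u=0$, for $L(g)$. The degree $g$ chosen there above $b-a$ is the index of an object of the cluster category. For a rigid object, it is the degree of the corresponding cluster monomial. Note also that the formula for $L(g)$ holds for every admissible $w$. This replaces the factorization theorem of \cite{Kim}.
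\end{Rem}

\subsection{Structure constants}

We take $k=\Fp$ and use the following form of the decomposition theorem.

\begin{Lem}[{\cite[8.1.6]{Lus}}]\label{lem:lusztig}
Let $F\colon Y\to T$ be a morphism, and let $Y=Y_0\sqcup\dots\sqcup Y_s$ be a partition such that each $Y_0\cup\dots\cup Y_j$ is closed. Suppose that $F|_{Y_j}$ is the composite of a vector bundle $Y_j\to Z_j$ of rank $\rho_j$, with $Z_j$ smooth, and a proper map $F_j\colon Z_j\to T$. Then $F_!\Ql$ is semisimple and isomorphic to $\bigoplus_jF_{j!}\Ql[-2\rho_j]$.
\end{Lem}

\begin{Thm}\label{thm:positive}
For $Z=L$, the polynomials $\beta_u$ in \eqref{eq:constants} lie in $\N[t^{\pm1}]$.
\end{Thm}

\begin{proof}
Put $w^j=w(g^j)$, $g=g^1+g^2$ and $w=w^1+w^2$. Let $N\subset E_w^*$ be the space of maps $\xi$ which send $P^{b^1}$ into $I^{a^1}$. Such a map has diagonal blocks $\xi^j\in E_{w^j}^*$ and an off-diagonal block $\eta\colon P^{b^2}\to I^{a^1}$. For a complex $K$ on $E_w^*$, let $\Res K$ be the direct image with compact supports of $K|_N$ under the map
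\[
N\to T=E_{w^1}^*\times E_{w^2}^*,\qquad\xi\mapsto(\xi^1,\xi^2).
\]

By base change, $\Res K_v$ is the direct image with compact supports of $\Ql[d_w(v)]$ from $Y=\pi_v^{-1}(N)$. Describe $U$ by its triple $(U^1,U^2,\phi)$ as in \eqref{eq:triples}. Partition $Y$ according to $v^1=\dimv U^1$, and order the pieces by decreasing total dimension of $U^1$. The condition $\im\xi\subset U$ says that $\im\xi^j\subset U^j$ for $j=1,2$, and that $\eta\equiv\phi\,\xi^2$ modulo $U^1$. For fixed $(U^j,\xi^j)$, the pairs $(\phi,\eta)$ thus form the kernel of a linear map
\[
\Hom(U^2,I^{a^1}/U^1)\oplus\Hom(P^{b^2},I^{a^1})\longrightarrow\Hom(P^{b^2},I^{a^1}/U^1).
\]
This map is onto, since $P^{b^2}$ is projective. So each piece is a vector bundle of rank $\rho(v^1,v^2)$ over $\cM(v^1,w^1)\times\cM(v^2,w^2)$. Lemma \ref{lem:lusztig} gives
\[
\Res K_v\cong\bigoplus_{v^1+v^2=v}(K_{v^1}\boxtimes K_{v^2})\bigl[d_w(v)-d_{w^1}(v^1)-d_{w^2}(v^2)-2\rho(v^1,v^2)\bigr].
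\]

Let $S$ be the skyscraper sheaf at the origin of $T$. Then $[K_{v^1}\boxtimes K_{v^2}:S]=[K_{v^1}:IC_0]\,[K_{v^2}:IC_0]$, and the shifts above are the negatives of the exponents of $t$ in \eqref{eq:twist}. By Proposition \ref{prop:geometric} for $w^1$ and $w^2$, we obtain
\[
q^{-\Hf\Lambda(g^1,g^2)}L(g^1)*L(g^2)=\sum_v[\Res K_v:S]\,x^{g+\tB v}.
\]
Each $IC_u$ occurs in some $K_v$, because $L(g+\tB u)\ne0$. So $\Res IC_u$ is a direct summand of a semisimple complex, and hence is semisimple. By Proposition \ref{prop:geometric} for $w$, the right side equals
\[
\sum_u[\Res IC_u:S]\,L(g+\tB u).
\]
The coefficients are multiplicities, so they lie in $\N[t^{\pm1}]$.
\end{proof}

This proves part (3) of Theorem \ref{thm:main}. The argument of Hernandez and Leclerc \cite{HL} now recovers the positivity of cluster expansions \cite{KQ,Qin14}.

\begin{Cor}
In every seed, the Laurent expansion of $L(g)$, and in particular that of any quantum cluster monomial, has coefficients in $\N[q^{\pm\Hf}]$.
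\end{Cor}

\begin{proof}
Multiply $L(g)$ by a quantum cluster monomial of the given seed which clears the denominators. The product is a linear combination of normalized monomials of that seed, with nonnegative exponents in the mutable variables. By Theorem \ref{thm:monomials}, these monomials are distinct dual canonical basis elements. Their coefficients are therefore structure constants, and Theorem \ref{thm:positive} applies.
\end{proof}

\end{document}
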